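# A short proof of the Z-theorems for weighted likelihood under two-phase sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two Z-theorems of Saegusa and Wellner for weighted likelihood estimators (WLEs) under two-phase stratified sampling without replacement. The proof covers regular and nonregular rates for the nuisance parameter, and it covers the plain weights, estimated weights and all three forms of calibration. Its main step is a swapping argument that carries asymptotic equicontinuity from the ordinary empirical process to the weighted one, directly in probability. No bootstrap theory, finite-population central limit theorem or maximal inequality is used. The argument also shows that the envelope and Glivenko–Cantelli hypotheses of the original theorems can be dropped.

## 1. Introduction

In a two-phase study, inexpensive variables are recorded for a large cohort and expensive ones only for a stratified subsample. The design goes back to Neyman [11]. A standard analysis weights each complete observation by the reciprocal of its sampling probability [8] and solves the weighted likelihood equations. To use more of the cohort, the weights may be estimated [14] or calibrated [4, 6, 16].

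We work in the framework of Saegusa and Wellner [16]:

- The variable $X$ follows a semiparametric model, and $U$ is auxiliary. The vectors $W_i=(X_i,U_i)$, $i\le N$, are i.i.d. with law $P_0$.
- Phase I reveals a function $V_i$ of $W_i$, which determines a stratum label $L_i\in\{1,\dots,J\}$. Stratum $j$ has $N_j$ members.
- Phase II selects a simple random sample of $n_j$ members of stratum $j$, independently across strata. We set $\xi_i=1$ if subject $i$ is selected, in which case $X_i$ is observed, and $\xi_i=0$ otherwise.

The main results of [16] are two Z-theorems, which give the limit laws of five WLEs. There are two difficulties. The $\xi_i$ are dependent, and the adjusted weights depend on the whole sample.

Following Breslow and Wellner [1, 2], the paper [16] handles the dependence through the exchangeably weighted bootstrap theory of Præstgaard and Wellner [13]; see also [15]. It develops Glivenko–Cantelli and Donsker theorems for inverse probability weighted (IPW) empirical processes, a multiplier inequality, and a separate equicontinuity lemma for each Z-theorem.

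Han and Wellner [7] proposed another route, which combines a maximal inequality in mean with finite-population central limit theorems. Popov [12] showed that this inequality fails in its stated generality, and proved it for a class of designs that includes stratified sampling. For the present design, the conditional Jensen step of his proof already gives the inequality. However, the hypotheses of the nonregular Z-theorem are stated in probability, and such hypotheses need not give bounds in mean (Remark 4.1).

Our proof has three parts. First, replacing the selected subjects of a stratum by fresh draws from that stratum leaves the cohort i.i.d. This yields one equicontinuity theorem for both rates and all five weightings. Second, all four adjustments of the weights have the same first-order form, and for calibration monotonicity gives the rate at once. Third, given the labels and selection indicators the observations are independent, so Lindeberg's theorem gives the limit law.

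Several of the devices are known. Conditioning on labels and assignments is standard for stratified randomized trials [3, 21] and is used for surveys in [5, 12]. Symmetrization in probability goes back to [20]; see also [19], Lemma 2.3.7. We use the classical truncation inequality for characteristic functions [10] and the Hellinger argument for consistency of maximum likelihood estimators (see, e.g., [17]). Linearization of calibrated weights originates in [6]. The final algebra is that of the complete-data theorems in [9] and [18], Section 25.12. Our contribution is Theorem 4.1 and the reduction of both Z-theorems to it.

Section 2 defines the estimators, and Section 3 states the Z-theorems. Section 4 states the general results behind them, and Section 5 compares the argument with earlier ones. The proofs are in the Appendix. They use no result of [16].

## 2. Sampling, models and estimators

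Let $\nu_j=P(L_1=j)>0$. Write $P_{0|j}$ and $\operatorname{Var}_{0|j}$ for the law and variance given membership in stratum $j$. The symbols $o_P$ and $O_P$ refer to outer probability.

The sizes $n_j$ depend on the data through the counts $N_1,\dots,N_J$ only, as the bootstrap representation in [1, 16] also presupposes. They satisfy $n_j/N_j\to p_j>0$ in probability. For a subject in stratum $j$, put
$$
\pi_i=n_j/N_j,\qquad \pi_0(V_i)=p_j,\qquad w_i=\xi_i/\pi_i .
$$
As in [16], $\pi_i\ge\sigma$ for a constant $\sigma>0$. For $\sigma<\min_jp_j$ this can always be arranged by changing the $n_j$ on an event of vanishing probability. Empty strata are omitted from sums over $j$.

Let $\mathbb P_N$ be the empirical measure of the $W_i$, and define
$$
\mathbb G_N=\sqrt N(\mathbb P_N-P_0),\qquad
\mathbb P_N^\pi=\frac1N\sum_{i=1}^Nw_i\delta_{W_i},\qquad
\Delta_N=\sqrt N(\mathbb P_N^\pi-\mathbb P_N).
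$$
The *design* $D=(L_i,\xi_i)_{i\le N}$ takes finitely many values. Since selection uses only the labels,
$$
\text{given }D,\text{ the }W_i\text{ are independent and }W_i\sim P_{0|L_i}. \tag{2.1}
$$
Counting gives
$$
\sum_{i:L_i=j}(w_i-1)=0,\qquad \sum_{i:L_i=j}(w_i-1)^2=N_j\Big(\frac{N_j}{n_j}-1\Big). \tag{2.2}
$$
Hence, for $f\in L_2(P_0)$, the variable $\Delta_Nf$ has conditional mean zero and
$$
E[(\Delta_Nf)^2\mid D]=\sum_j\frac{N_j}N\Big(\frac{N_j}{n_j}-1\Big)\operatorname{Var}_{0|j}f. \tag{2.3}
$$
In particular, $\Delta_Nf=O_P(1)$ and $\mathbb P_N^\pi f=P_0f+o_P(1)$.

### 2.1. Adjusting weights

Let $Z_i$ be a known vector-valued function of $V_i$, and let $\mu_Z=P_0Z$.

**2.1.1. Estimated weights.** The first $J$ coordinates of $Z$ are the stratum indicators. For a known $G_e:\mathbb R\to[0,1]$, put $\pi_\alpha(V)=G_e(Z^T\alpha)$. The estimator $\hat\alpha_N$ maximizes
$$
\prod_{i=1}^N\pi_\alpha(V_i)^{\xi_i}\{1-\pi_\alpha(V_i)\}^{1-\xi_i}, \tag{2.4}
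$$
and the weights are $w_i^{\rm e}=\xi_i/\pi_{\hat\alpha_N}(V_i)$.

**2.1.2. Calibration and its variants.** For ordinary (c), modified (mc) and centered (cc) calibration, respectively, let
$$
(q_i,z_i)=(1,\,Z_i),\qquad(\pi_i^{-1}-1,\,Z_i),\qquad(\pi_i^{-1}-1,\,Z_i-\mathbb P_NZ).
$$
For a known function $G$, the estimator $\hat\alpha_N$ solves
$$
\frac1N\sum_{i=1}^Nw_i\,G(q_iz_i^T\alpha)\,z_i=\frac1N\sum_{i=1}^Nz_i, \tag{2.5}
$$
and the weights are $w_i^\#=w_iG(q_iz_i^T\hat\alpha_N)$.

We write $w_i^{\rm u}=w_i$ for the unadjusted weights. For $\#\in\{\rm u,e,c,mc,cc\}$, set
$$
\mathbb P_N^{\pi,\#}=\frac1N\sum_{i=1}^Nw_i^\#\delta_{W_i},\qquad
\mathbb G_N^{\pi,\#}=\sqrt N(\mathbb P_N^{\pi,\#}-P_0).
$$

### 2.2. Estimators for a semiparametric model

The model for $X$ is $\{P_{\theta,\eta}:\theta\in\Theta\subset\mathbb R^d,\ \eta\in H\}$, where $H$ lies in a Banach space. The true value is $(\theta_0,\eta_0)$, and evaluation there is indicated by a subscript $0$. Let $\dot\ell_{\theta,\eta}$ be the score for $\theta$ and $B_{\theta,\eta}$ the linear score operator for $\eta$. Scores are centered and square integrable under $P_{\theta,\eta}$. Let $\mathcal H$ be the unit ball of the space of directions on which $B_{\theta,\eta}$ acts.

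Fix $\#$ and write $(\hat\theta_N,\hat\eta_N)$ for the corresponding WLE. The weighted likelihood equations are
$$
\mathbb P_N^{\pi,\#}\dot\ell_{\theta,\eta}=o_P(N^{-1/2}),\qquad
\sup_{h\in\mathcal H}\big|\mathbb P_N^{\pi,\#}(B_{\theta,\eta}h-P_{\theta,\eta}B_{\theta,\eta}h)\big|=o_P(N^{-1/2}). \tag{2.6}
$$

## 3. Asymptotics for the WLE

Conditions and theorems in this section are numbered as in [16]. Remark 3.1 lists the hypotheses we omit.

### 3.1. Conditions for adjusting weights

Each adjustment is described by a scalar function $q(V)$ and a vector function $\zeta(V)$:

| $\#$ | $q$ | $\zeta$ |
|---|---|---|
| e | $\pi_0^{-1}-1$ | $(1-\pi_0)^{-1}\dot G_e(Z^T\alpha_0)Z$ |
| c | $1$ | $Z$ |
| mc | $\pi_0^{-1}-1$ | $Z$ |
| cc | $\pi_0^{-1}-1$ | $Z-\mu_Z$ |

Define
$$
M_\#=P_0[q\zeta^{\otimes2}],\qquad Q_\#f=P_0[qf\zeta^T]M_\#^{-1}\zeta,\qquad Q_{\rm u}=0.
$$
These are the operators $Q_\#$ of [16], and $M_{\rm e}$ is the matrix called $S_0$ there. Each of the next two conditions applies only to the methods it names.

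**Condition 3.1** (Estimated weights).

(a) $\hat\alpha_N$ maximizes (2.4).

(b) $Z$ is bounded.

(c) $G_e$ is monotone and twice continuously differentiable.

(d) $M_{\rm e}$ is nonsingular.

(e) The point $\alpha_0=(G_e^{-1}(p_1),\dots,G_e^{-1}(p_J),0,\dots,0)$ is the only parameter value with $\pi_\alpha=\pi_0$ almost surely. As usual, it is understood to be interior to the parameter set.

(f) $n_j=[N_jp_j]$, with $0<p_j<1$.

**Condition 3.2** (Calibrations).

(a) $\hat\alpha_N$ solves (2.5) with probability tending to one.

(b) $Z$ is bounded.

(c) $G$ is continuously differentiable, $G(0)=1$ and $\dot G>0$.

(d) $M_\#$ is positive definite.

### 3.2. Regular rate for a nuisance parameter

Here $\eta$ is a measure. Collect the estimating functions in the family
$$
\psi_{\theta,\eta}=\big(\dot\ell_{\theta,\eta},\ (B_{\theta,\eta}h-P_{\theta,\eta}B_{\theta,\eta}h)_{h\in\mathcal H}\big). \tag{3.1}
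$$

**Condition 3.3** (Consistency). $(\hat\theta_N,\hat\eta_N)$ is consistent and satisfies (2.6).

**Condition 3.4** (Asymptotic equicontinuity). As $(\theta,\eta)$ ranges over some neighborhood of $(\theta_0,\eta_0)$, the coordinates of $\psi_{\theta,\eta}$ form a $P_0$-Donsker class. As $(\theta,\eta)\to(\theta_0,\eta_0)$, the coordinates of $\psi_{\theta,\eta}-\psi_0$ tend to zero in $L_2(P_0)$, uniformly in $h\in\mathcal H$.

**Condition 3.5** (Differentiability). The map $\Psi(\theta,\eta)=P_0\psi_{\theta,\eta}\in\mathbb R^d\times\ell^\infty(\mathcal H)$ has a continuously invertible Fréchet derivative $\dot\Psi=(\dot\Psi_1,\dot\Psi_2)$ at $(\theta_0,\eta_0)$, given by
$$
\begin{aligned}
\dot\Psi_1(a,b)&=-P_0[\dot\ell_0\dot\ell_0^T]a-\int B_0^*\dot\ell_0\,db,\\
\dot\Psi_2(a,b)h&=-P_0[(B_0h)\dot\ell_0^T]a-\int B_0^*B_0h\,db .
\end{aligned}
$$
The operator $B_0^*B_0$ is continuously invertible.

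The vector of least favorable directions, the efficient information and the efficient influence function for complete data are
$$
h^*=(B_0^*B_0)^{-1}B_0^*\dot\ell_0,\qquad
I_0=P_0(\dot\ell_0-B_0h^*)^{\otimes2},\qquad
\tilde\ell_0=I_0^{-1}(\dot\ell_0-B_0h^*).
$$
As in [16], the statement presupposes that these are defined.

**Theorem 3.1.** *Let $\#\in\{\rm u,e,c,mc,cc\}$. Under Conditions 3.1–3.5,*
$$
\sqrt N(\hat\theta_N-\theta_0)=\sqrt N\,\mathbb P_N^{\pi,\#}\tilde\ell_0+o_P(1)\rightsquigarrow N_d(0,\Sigma_\#), \tag{3.2}
$$
*where*
$$
\Sigma_\#=I_0^{-1}+\sum_{j=1}^J\nu_j\frac{1-p_j}{p_j}\operatorname{Var}_{0|j}\big((I-Q_\#)\tilde\ell_0\big). \tag{3.3}
$$

### 3.3. Nonregular rate for a nuisance parameter

**Condition 3.6** (Consistency and rate). $|\hat\theta_N-\theta_0|=o_P(1)$ and $\|\hat\eta_N-\eta_0\|=O_P(N^{-\beta})$ for some $\beta>0$.

**Condition 3.7** (Positive information). Some $h^*\in H^d$ satisfies $P_0[(\dot\ell_0-B_0h^*)B_0h]=0$ for all $h\in H$. The matrix $I_0=P_0(\dot\ell_0-B_0h^*)^{\otimes2}$ is finite and nonsingular. We put $\tilde\ell_0=I_0^{-1}(\dot\ell_0-B_0h^*)$.

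The next two conditions are imposed on both $\varphi_{\theta,\eta}=\dot\ell_{\theta,\eta}$ and $\varphi_{\theta,\eta}=B_{\theta,\eta}h^*$. They refer to the sets
$$
\mathcal N_N=\{(\theta,\eta):|\theta-\theta_0|\le\delta_N,\ \|\eta-\eta_0\|\le CN^{-\beta}\},
$$
where $\delta_N\downarrow0$ and $C>0$ are arbitrary.

**Condition 3.8** (Asymptotic equicontinuity). $\sup_{\mathcal N_N}|\mathbb G_N(\varphi_{\theta,\eta}-\varphi_0)|=o_P(1)$.

**Condition 3.9** (Smoothness). For some $\gamma>1$ with $\gamma\beta>1/2$, on $\mathcal N_N$,
$$
\big|P_0\big\{\varphi_{\theta,\eta}-\varphi_0+\varphi_0\big(\dot\ell_0^T(\theta-\theta_0)+B_0[\eta-\eta_0]\big)\big\}\big|
=o(|\theta-\theta_0|)+O(\|\eta-\eta_0\|^\gamma).
$$

**Theorem 3.2.** *Let $\#\in\{\rm u,e,c,mc,cc\}$, and suppose that*
$$
\mathbb P_N^{\pi,\#}\dot\ell_{\hat\theta_N,\hat\eta_N}=o_P(N^{-1/2}),\qquad
\mathbb P_N^{\pi,\#}B_{\hat\theta_N,\hat\eta_N}h^*=o_P(N^{-1/2}). \tag{3.4}
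$$
*Under Conditions 3.1, 3.2 and 3.6–3.9, the conclusions (3.2) and (3.3) hold, with $I_0$ and $\tilde\ell_0$ as in Condition 3.7.*

**Remark 3.1.** We have omitted from [16] the integrable envelopes of Condition 3.4(2), and the envelope, Glivenko–Cantelli and continuity requirements of Condition 3.8(2). We have also omitted the nonconcentration clauses in Conditions 3.1(b) and 3.2(b), and the boundedness of $G$ and $\dot G$. Thus $G(x)=1+x$ and $G(x)=e^x$ are allowed without truncation.

## 4. General results for IPW empirical processes

### 4.1. Asymptotic equicontinuity

The first result carries uniform bounds from complete data to any weights near the $w_i$. These weights may depend on the data in any way.

**Theorem 4.1.** *Let $\hat{\mathbb P}_N=N^{-1}\sum_i\hat w_i\delta_{W_i}$, where $\sum_i(\hat w_i-w_i)^2=O_P(1)$. Let $\mathcal F_N$ be nonrandom classes of $P_0$-integrable functions. If $\|\mathbb G_N\|_{\mathcal F_N}=o_P(1)$, then*
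$$
\sup_{f\in\mathcal F_N}\sqrt N\,\big|\hat{\mathbb P}_N(f-P_0f)\big|=o_P(1).
$$
*The same implication holds with $O_P(1)$ in both places.*

**Remark 4.1.** One cannot prove this by passing to expectations, even for decreasing classes with an integrable envelope. Let $W$ be real and symmetric with $P(|W|>t)=t^{-3/2}$ for $t\ge1$. Put $f_m(W)=W1\{|W|>m^{3/4}\}$ and $\mathcal F_N=\{f_m:m\ge N\}$. Then $P(\|\mathbb G_N\|_{\mathcal F_N}\ne0)\le N^{-1/8}$. But the event that exactly one $f_N(W_i)$ is nonzero gives
$$
E|\mathbb G_Nf_N|\ge\sqrt N\,P_0|f_N|\,(1-N^{-9/8})^{N-1}\sim3N^{1/8}.
$$
So the convergence in mean asserted in Lemma 5.4 of [16] needs a further hypothesis. The Z-theorem requires only a statement in probability, which Theorem 4.1 supplies.

### 4.2. Adjusted weights

**Lemma 4.1.** *Let $\#\in\{\rm e,c,mc,cc\}$. Under Conditions 3.1 and 3.2,*
$$
w_i^\#=w_i\big\{1-N^{-1/2}q(V_i)\zeta(V_i)^TM_\#^{-1}\Delta_N\zeta+r_i\big\},\qquad\max_{i\le N}|r_i|=o_P(N^{-1/2}). \tag{4.1}
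$$

The functions $q$ and $\zeta$ are bounded, and $\Delta_N\zeta=O_P(1)$. Hence $\max_i|w_i^\#-w_i|=O_P(N^{-1/2})$. It follows that Theorem 4.1 applies to all five weightings, and that $\mathbb P_N^{\pi,\#}1=1+o_P(1)$.

### 4.3. Central limit and Donsker theorems

**Theorem 4.2.** *Under Conditions 3.1 and 3.2, for each $\#$ and each finite vector $f$ of functions in $L_2(P_0)$,*
$$
\mathbb G_N^{\pi,\#}f\rightsquigarrow N\Big(0,\ \operatorname{Var}_0f+\sum_j\nu_j\frac{1-p_j}{p_j}\operatorname{Var}_{0|j}(f-Q_\#f)\Big).
$$

The Donsker theorem of [16] (Theorem 5.3 there) is not needed for the Z-theorems, but it follows as well.

**Corollary 4.1.** *Assume Conditions 3.1 and 3.2. Let $\mathcal F$ be $P_0$-Donsker, with $\|P_0\|_{\mathcal F}<\infty$ if $\#\ne\rm u$. Then $\mathbb G_N^{\pi,\#}$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight Gaussian process with the marginals given in Theorem 4.2.*

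## 5. Discussion

The proof uses the design only through (2.1), (2.2) and the behavior of the ratios $n_j/N_j$. Theorem 4.1 does the work of both equicontinuity lemmas of [16]. Its proof also controls the empirical variance uniformly over $\mathcal F_N$, so adjusting the weights costs one application of the Cauchy–Schwarz inequality. This is why the scores need no envelope or Glivenko–Cantelli hypothesis.

The $O_P$ form of the same theorem gives the $\sqrt N$ rate in the regular case. Weak convergence is then needed only for the single vector $\tilde\ell_0$, and Lindeberg's theorem takes the place of the bootstrap central limit theorem.

As in [16], consistency and the nonregular rate are hypotheses of the Z-theorems. Our argument gives no moment bounds, and it relies on having finitely many strata. For moment bounds under more general designs, see [12].

## Appendix: Proofs

Besides the law of large numbers and Lindeberg's theorem, we use three classical facts about independent variables.

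- **(F1)** For independent fair signs $\varepsilon_i$ and real $a_i$, $P\{|\sum\varepsilon_ia_i|\ge\frac12(\sum a_i^2)^{1/2}\}\ge3/16$. This is the Paley–Zygmund inequality combined with $E(\sum\varepsilon_ia_i)^4\le3(\sum a_i^2)^2$.
- **(F2)** The empirical measure of i.i.d. Euclidean vectors converges in probability to their law, uniformly over half-spaces [20].
- **(F3)** A $P_0$-Donsker class is totally bounded for the standard deviation semimetric. For any $\delta_N\to0$, the supremum of $|\mathbb G_N(f-g)|$ over pairs in the class with $\operatorname{Var}_0(f-g)\le\delta_N$ is $o_P(1)$ ([19], Section 2.1.2).

Outer probabilities are computed on the usual product spaces, one for each value of $D$. Suppose that $C$ is a subset of a product of two probability spaces, and that its section at each point of a set $B$ contains an event of probability at least $\lambda$. Fubini's theorem, applied to any measurable superset of $C$, gives
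$$
\lambda P^*(B)\le P^*(C). \tag{A.1}
$$

### A.1. Proof of Theorem 4.1

We may assume that $P_0f=0$ for all $f\in\mathcal F_N$. For $a\in\mathbb R^N$ with average $\bar a$, let
$$
\rho(a)^2=\Big\{\frac1{\sqrt N}\sum_i(w_i-1)a_i\Big\}^2+\frac1N\sum_i(a_i-\bar a)^2 .
$$
Given $D$, this defines a seminorm $\rho$, which vanishes on constant vectors by (2.2). Write $f(\mathbf W)=(f(W_i))_{i\le N}$ and $K_N^2=\sum_i(\hat w_i-w_i)^2$. By the Cauchy–Schwarz inequality,
$$
\sqrt N|\hat{\mathbb P}_Nf|\le|\mathbb G_Nf|+|\Delta_Nf|+K_N(\mathbb P_Nf^2)^{1/2}\le(1+K_N)\{|\mathbb G_Nf|+\rho(f(\mathbf W))\}.
$$
For the first assertion it therefore suffices to show that $\sup_{f\in\mathcal F_N}\rho(f(\mathbf W))=o_P(1)$.

*Step 1: swapping.* Given $D$, let $\mathbf W'$ be an independent copy of $\mathbf W$. Let $\varepsilon_1,\dots,\varepsilon_N$ be independent fair signs, independent of everything else. For a set $A\subset\{1,\dots,N\}$ determined by $D$ and the signs, replace $W_i$ by $W_i'$ for $i\in A$. By (2.1), the new sample has the same conditional law as the old one, so it is again i.i.d. $P_0$. Let $\mathbb G_N^A$ be its empirical process. Then
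$$
T_Af:=\frac1{\sqrt N}\sum_{i\in A}\{f(W_i)-f(W_i')\}=\mathbb G_Nf-\mathbb G_N^Af,
$$
and so $\|T_A\|_{\mathcal F_N}=o_P(1)$.

We use this twice. Let $A_j$ be the set of selected subjects in stratum $j$. Since $N_j/n_j\le1/\sigma$,
$$
\frac1{\sqrt N}\sum_i(w_i-1)\{f(W_i)-f(W_i')\}=\sum_j\frac{N_j}{n_j}T_{A_j}f-T_{\{1,\dots,N\}}f=o_P(1)
$$
uniformly over $\mathcal F_N$. Next take $A=\{i:\varepsilon_i=1\}$. By (F1) and (A.1), for every $t>0$,
$$
\frac3{16}P^*\Big(\sup_{f\in\mathcal F_N}\frac1N\sum_i\{f(W_i)-f(W_i')\}^2>4t^2\Big)\le P^*\big(\|T_A-T_{A^c}\|_{\mathcal F_N}>t\big)\to0 .
$$
The last two displays give
$$
\sup_{f\in\mathcal F_N}\rho\big(f(\mathbf W)-f(\mathbf W')\big)=o_P(1). \tag{A.2}
$$

*Step 2: one function at a time.* We claim that, for every $t>0$,
$$
P\{\rho(f(\mathbf W))>t\mid D\}\to0\quad\text{uniformly in }f\in\mathcal F_N\text{ and in }D. \tag{A.3}
$$
Let $\nu=\min_j\nu_j$, so that $P_{0|j}\le P_0/\nu$. For $g\in L_2(P_0)$, (2.1) and (2.3) give
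$$
E[\rho(g(\mathbf W))^2\mid D]\le\sum_j\frac{N_j}N\frac{N_j}{n_j}P_{0|j}g^2\le\frac{P_0g^2}{\sigma\nu}. \tag{A.4}
$$
If $\sup_{\mathcal F_N}P_0f^2\to0$, this already proves (A.3). In general we truncate first.

Take any sequence $f_N\in\mathcal F_N$, and let $\chi_N$ be the characteristic function of $f_N(W)/\sqrt N$. Since $\mathbb G_Nf_N=o_P(1)$, we have $\chi_N(s)^N\to1$ uniformly for $0\le s\le1$. Hence
$$
N(1-|\chi_N(s)|^2)\le-\log|\chi_N(s)|^{2N}\to0
$$
uniformly on that interval. Now $|\chi_N(s)|^2=E\cos sY$ for $Y=\{f_N(W_1)-f_N(W_2)\}/\sqrt N$, and
$$
\int_0^1(1-\cos sy)\,ds=1-\frac{\sin y}y\ge\frac{y^2\wedge1}7 .
$$
Integrating over $s$ shows that
$$
v_N:=E\big[\{f_N(W_1)-f_N(W_2)\}^2\wedge N\big]\to0 .
$$
Fixing a suitable value of $W_2$ gives a constant $c_N$ with $P_0[(f_N-c_N)^2\wedge N]\le v_N$.

Put $g_N=(f_N-c_N)1\{|f_N-c_N|\le\sqrt N\}$. Both $P_0g_N^2$ and $NP_0(g_N\ne f_N-c_N)$ are at most $v_N$. Since $\rho$ vanishes on constants, a union bound and (A.4) yield
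$$
P\{\rho(f_N(\mathbf W))>t\mid D\}\le\frac{v_N}\nu+\frac{v_N}{\sigma\nu t^2}\to0 .
$$
The sequence $f_N$ was arbitrary, so (A.3) follows.

*Step 3: removing the copy.* Let $N$ be so large that the probabilities in (A.3) are at most $1/2$. Fix $(D,\mathbf W)$ such that $\rho(f(\mathbf W))>2t$ for some $f\in\mathcal F_N$. For this $f$, with conditional probability at least $1/2$ we have $\rho(f(\mathbf W'))\le t$, and then $\rho(f(\mathbf W)-f(\mathbf W'))>t$. By (A.1) and (A.2),
$$
P^*\Big(\sup_{\mathcal F_N}\rho(f(\mathbf W))>2t\Big)\le2P^*\Big(\sup_{\mathcal F_N}\rho\big(f(\mathbf W)-f(\mathbf W')\big)>t\Big)\to0 .
$$
This proves the first assertion.

A sequence $Y_N$ is $O_P(1)$ if and only if $b_NY_N=o_P(1)$ for every numerical sequence $b_N\to0$. The second assertion therefore follows by applying the first to the classes $b_N\mathcal F_N$. ∎

### A.2. Proof of Lemma 4.1

*Calibrations.* The $q_i$ are nonnegative. The $q_i$ and $z_i$ are bounded, and they differ from $q(V_i)$ and $\zeta(V_i)$ by $o_P(1)$ uniformly in $i$. So, by (2.3),
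$$
M_N:=\frac1N\sum_iw_iq_iz_i^{\otimes2}=M_\#+o_P(1).
$$
The difference $z_i-\zeta(V_i)$ does not depend on $i$. By (2.2), equation (2.5) becomes
$$
\frac1N\sum_iw_i\{G(q_iz_i^T\hat\alpha_N)-1\}z_i=-N^{-1/2}\Delta_N\zeta. \tag{A.5}
$$

Let $K$ be a constant bounding all $|q_iz_i|$, and let $\kappa=\min_{|x|\le K}\dot G(x)>0$. Write $\hat\alpha_N=t\omega$ with $t\ge0$ and $|\omega|=1$. The quantity $\{G(tq_iz_i^T\omega)-1\}z_i^T\omega$ is nondecreasing in $t$, and it is at least $\kappa tq_i(z_i^T\omega)^2$ when $t\le1$. The inner product of (A.5) with $\omega$ therefore gives
$$
\kappa(t\wedge1)\,\omega^TM_N\omega\le N^{-1/2}|\Delta_N\zeta| .
$$
Thus $\hat\alpha_N=O_P(N^{-1/2})$, and uniformly in $i$,
$$
G(q_iz_i^T\hat\alpha_N)-1=\dot G(0)q_iz_i^T\hat\alpha_N+o_P(N^{-1/2}).
$$
Substitution in (A.5) gives $\dot G(0)\hat\alpha_N=-N^{-1/2}M_\#^{-1}\Delta_N\zeta+o_P(N^{-1/2})$. Inserting this in the last display proves (4.1).

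*Estimated weights.* We first prove consistency. Let $\Lambda_i(\alpha)$ be the $i$th factor of (2.4) divided by its value at $\alpha_0$. Since $\prod_i\Lambda_i(\hat\alpha_N)\ge1$, the arithmetic–geometric mean inequality gives $N^{-1}\sum_i\Lambda_i(\hat\alpha_N)^{1/2}\ge1$.

Split this sum into $2J$ blocks according to $(L_i,\xi_i)$. Given $D$, each block is an i.i.d. sample from some $P_{0|j}$, and the relative block sizes tend to $\nu_jp_j$ and $\nu_j(1-p_j)$. Within a block, $\Lambda_i(\alpha)^{1/2}$ is a fixed bounded monotone function of $Z_i^T\alpha$. Its superlevel sets in $Z_i$ are half-spaces or are trivial. Integrating (F2) over the levels, we obtain, uniformly in $\alpha$,
$$
\frac1N\sum_i\Lambda_i(\alpha)^{1/2}
=P_0\Big[\sqrt{\pi_0\pi_\alpha}+\sqrt{(1-\pi_0)(1-\pi_\alpha)}\Big]+o_P(1)
\le1-\frac{m(\alpha)}8+o_P(1),
$$
where $m(\alpha)=P_0(\pi_\alpha-\pi_0)^2$. The inequality holds because the integrand is at most $1-\frac12(\sqrt{\pi_\alpha}-\sqrt{\pi_0})^2$.

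Hence $m(\hat\alpha_N)=o_P(1)$. The function $m$ is continuous. It is positive on small spheres around $\alpha_0$ by (e), and nondecreasing along rays from $\alpha_0$ because $G_e$ is monotone. It is therefore bounded away from zero outside every ball around $\alpha_0$, and $\hat\alpha_N$ is consistent.

Put $k=\dot G_e/\{G_e(1-G_e)\}$. With probability tending to one, $\hat\alpha_N$ is a zero of the score
$$
R_N(\alpha)=\frac1N\sum_i\{\xi_i-\pi_\alpha(V_i)\}\,k(Z_i^T\alpha)Z_i .
$$
Its derivative is
$$
\dot R_N(\alpha)=\frac1N\sum_i\big[\{\xi_i-\pi_\alpha(V_i)\}\dot k(Z_i^T\alpha)-(\dot G_ek)(Z_i^T\alpha)\big]Z_i^{\otimes2}.
$$
By (b) and (c), $\dot R_N$ is continuous at $\alpha_0$, uniformly in $N$ and in the data. The law of large numbers in each block gives $\dot R_N(\alpha_0)=-M_{\rm e}+o_P(1)$. By (f), $\max_i|\pi_i-\pi_0(V_i)|=O_P(N^{-1})$, so
$$
R_N(\alpha_0)=\frac1N\sum_i\Big\{\frac{\xi_i}{\pi_0(V_i)}-1\Big\}\zeta(V_i)=N^{-1/2}\Delta_N\zeta+O_P(N^{-1}).
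$$
Taylor's formula now gives $\hat\alpha_N-\alpha_0=N^{-1/2}M_{\rm e}^{-1}\Delta_N\zeta+o_P(N^{-1/2})$.

Finally, $w_i^{\rm e}=w_i\{\pi_0(V_i)/\pi_{\hat\alpha_N}(V_i)+O_P(N^{-1})\}$ uniformly in $i$. The gradient of $\alpha\mapsto\pi_0/\pi_\alpha$ at $\alpha_0$ is $-q\zeta$, and its second derivatives are bounded near $\alpha_0$. This proves (4.1). ∎

### A.3. Proof of Theorem 4.2

By linearity and the Cramér–Wold device, we may take $f$ real valued. Put $g=f-Q_\#f$. For adjusted weights, sum (4.1) against $f(W_i)$, and use $\mathbb P_N^\pi[qf\zeta^T]=P_0[qf\zeta^T]+o_P(1)$ and $\mathbb P_N^\pi|f|=O_P(1)$. The result is
$$
\mathbb G_N^{\pi,\#}f=\mathbb G_Nf+\Delta_Ng+o_P(1).
$$
For unadjusted weights this holds with no remainder.

Let $\bar f$ equal $P_{0|j}f$ on stratum $j$, and define $\bar g$ likewise. Since $\Delta_N\bar g=0$ by (2.2), we have $\mathbb G_Nf+\Delta_Ng=\mathbb G_N\bar f+Y_N$, where
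$$
Y_N=\frac1{\sqrt N}\sum_i\big\{(f-\bar f)(W_i)+(w_i-1)(g-\bar g)(W_i)\big\}.
$$
Given $D$, the summands are independent and centered. By (2.2) the cross terms in the conditional variance cancel, and
$$
\operatorname{Var}(Y_N\mid D)\to\tau^2:=\sum_j\nu_j\Big\{\operatorname{Var}_{0|j}f+\frac{1-p_j}{p_j}\operatorname{Var}_{0|j}g\Big\}
$$
in probability. The terms in braces in $Y_N$ are dominated by $F(W_i)$, where $F=|f-\bar f|+|g-\bar g|/\sigma\in L_2(P_0)$. For every $D$, the Lindeberg sum at level $t>0$ is thus at most $\max_jP_{0|j}[F^21\{F>t\sqrt N\}]$, which tends to zero. Hence $E[e^{\mathrm isY_N}\mid D]\to e^{-s^2\tau^2/2}$ in probability.

The variable $\mathbb G_N\bar f$ is a function of $D$ and is asymptotically $N(0,\operatorname{Var}_0\bar f)$. Therefore
$$
Ee^{\mathrm is(\mathbb G_N\bar f+Y_N)}\to e^{-s^2(\operatorname{Var}_0\bar f+\tau^2)/2}.
$$
Since $\operatorname{Var}_0\bar f+\sum_j\nu_j\operatorname{Var}_{0|j}f=\operatorname{Var}_0f$, this is the stated limit. ∎

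### A.4. Proof of Theorems 3.1 and 3.2

For Theorem 3.1, let $\psi_{\theta,\eta}$ be the family (3.1). For Theorem 3.2, let $\psi_{\theta,\eta}=\dot\ell_{\theta,\eta}-B_{\theta,\eta}h^*$. All estimates below are uniform over the coordinates of $\psi$. Write $\hat{\mathbb P}_N=\mathbb P_N^{\pi,\#}$, $\hat\psi=\psi_{\hat\theta_N,\hat\eta_N}$ and $\hat f=\hat\psi-\psi_0$. Since $P_0\psi_0=0$,
$$
\hat{\mathbb P}_N\hat\psi=\hat{\mathbb P}_N\psi_0+\hat{\mathbb P}_N(\hat f-P_0\hat f)+(\hat{\mathbb P}_N1)\,P_0\hat\psi. \tag{A.6}
$$
The left side is $o_P(N^{-1/2})$ by (2.6) or (3.4). We have $\mathbb G_N\psi_0=O_P(1)$ by Condition 3.4 or 3.7, so Theorem 4.1 gives $\hat{\mathbb P}_N\psi_0=O_P(N^{-1/2})$.

For the middle term, use consistency to choose $\delta_N\downarrow0$ so slowly that the estimation error is at most $\delta_N$ with probability tending to one. Let $\mathcal F_N$ consist of the coordinates of $\psi_{\theta,\eta}-\psi_0$. Here $(\theta,\eta)$ ranges over the $\delta_N$-ball around $(\theta_0,\eta_0)$ in the regular case, and over $\mathcal N_N$ in the nonregular case. Then $\|\mathbb G_N\|_{\mathcal F_N}=o_P(1)$, by Condition 3.4 and (F3), or by Condition 3.8.

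The probability that some coordinate of $\hat f$ lies outside $\mathcal F_N$ tends to zero in the regular case. In the nonregular case its limit superior can be made arbitrarily small by taking $C$ large. Theorem 4.1 thus shows that the middle term in (A.6) is $o_P(N^{-1/2})$. As $\hat{\mathbb P}_N1=1+o_P(1)$, we conclude that
$$
P_0\hat\psi=-\hat{\mathbb P}_N\psi_0+o_P(N^{-1/2})=O_P(N^{-1/2}). \tag{A.7}
$$

In both cases $\dot\ell_0-B_0h^*$ is orthogonal to $B_0h^*$, so $I_0=P_0[(\dot\ell_0-B_0h^*)\dot\ell_0^T]$. We now show that
$$
I_0(\hat\theta_N-\theta_0)=\hat{\mathbb P}_N(\dot\ell_0-B_0h^*)+o_P(N^{-1/2}). \tag{A.8}
$$

*Regular rate.* Let $x_N=(\hat\theta_N-\theta_0,\hat\eta_N-\eta_0)$. By Conditions 3.3 and 3.5, $P_0\hat\psi=\dot\Psi x_N+o_P(\|x_N\|)$, and $\|\dot\Psi x_N\|\ge c\|x_N\|$ for a constant $c>0$. So (A.7) gives first $\|x_N\|=O_P(N^{-1/2})$ and then
$$
\dot\Psi x_N=-\hat{\mathbb P}_N\psi_0+o_P(N^{-1/2}).
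$$
The second component of this equation is linear in $h$, so after rescaling it can be evaluated at each coordinate of $h^*$. Subtract the result from the first component. The integrals against $\hat\eta_N-\eta_0$ cancel because $B_0^*B_0h^*=B_0^*\dot\ell_0$, and what remains is (A.8).

*Nonregular rate.* Subtract the two expansions in Condition 3.9. The term containing $B_0[\eta-\eta_0]$ vanishes by Condition 3.7. With Condition 3.6 this gives
$$
P_0\hat\psi=-I_0(\hat\theta_N-\theta_0)+o_P(|\hat\theta_N-\theta_0|)+O_P(N^{-\gamma\beta}).
$$
Since $I_0$ is nonsingular and $\gamma\beta>1/2$, (A.7) gives first $\hat\theta_N-\theta_0=O_P(N^{-1/2})$ and then (A.8).

Multiplying (A.8) by $\sqrt N I_0^{-1}$ gives the expansion in (3.2). Since $P_0\tilde\ell_0=0$ and $\operatorname{Var}_0\tilde\ell_0=I_0^{-1}$, Theorem 4.2 with $f=\tilde\ell_0$ gives the normal limit with covariance (3.3). ∎

### A.5. Proof of Corollary 4.1

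Write
$$
\mathbb G_N^{\pi,\#}f=\sqrt N\,\mathbb P_N^{\pi,\#}(f-P_0f)+(P_0f)\,\mathbb G_N^{\pi,\#}1 .
$$
By (F3) and Theorem 4.1, the first term is asymptotically equicontinuous for the standard deviation semimetric, under which $\mathcal F$ is totally bounded. For unadjusted weights the second term is zero.

For adjusted weights, $\mathbb G_N^{\pi,\#}1=O_P(1)$, so the sum is asymptotically equicontinuous for the $L_2(P_0)$ semimetric. The class $\mathcal F$ is totally bounded for this semimetric too, because $\|P_0\|_{\mathcal F}<\infty$.

The marginals converge by Theorem 4.2. Marginal convergence, together with asymptotic equicontinuity for a totally bounded semimetric, implies weak convergence to a tight limit ([19], Theorems 1.5.4 and 1.5.7). ∎
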